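\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Planar graphs with the maximum number of induced cycles of a given length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\ell\geq 7$ and all large $n$ we find the exact maximum number of induced $\ell$-cycles in an $n$-vertex planar graph, and we describe all the extremal graphs. For even $\ell$ a balanced blow-up of $C_\ell$ is extremal, as Savery conjectured. For odd $\ell$ the blow-up is asymptotically optimal but is not extremal. This disproves the odd case of Savery's conjecture and a conjecture of Wang, Gy\H{o}ri, and He. The asymptotic result holds on every fixed surface.
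\end{abstract}

\section{Introduction}

The study of how many induced copies of a fixed graph $H$ an $n$-vertex graph can contain goes back to Pippenger and Golumbic \cite{PG}. We consider planar host graphs. Let $f_I(n,H)$ be the largest number of induced copies of $H$ in a planar graph on $n$ vertices, and let $f(n,H)$ be the largest number of copies, induced or not.

Exact results are available for short cycles. Triangles were dealt with by Hakimi and Schmeichel \cite{HS}. For large $n$, Savery \cite{Sav45} found $f_I(n,C_4)$ and $f_I(n,C_5)$ together with the extremal graphs, and the value of $f_I(n,C_5)$ was obtained independently by Ghosh, Gy\H{o}ri, Janzer, Paulos, Salia, and Zamora \cite{Ghosh}. Savery \cite{Sav6} later settled the case of $C_6$.

For a cycle $C_\ell$ with $\ell\geq6$, put $k=\lfloor\ell/2\rfloor$. The \emph{balanced blow-up} is the $n$-vertex graph obtained by replacing $k$ pairwise non-adjacent vertices of $C_\ell$ with independent sets whose sizes differ by at most one. It is planar and has $(1+o(1))(n/k)^k$ induced $\ell$-cycles. Savery \cite{Sav45} conjectured that it is extremal for every $\ell\geq6$ and all large $n$.

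For even $\ell$ this is known asymptotically: building on work of Cox and Martin \cite{CM}, Lv, Gy\H{o}ri, He, Salia, Tompkins, and Zhu \cite{Lv} proved that $f(n,C_{2k})=(1+o(1))(n/k)^k$. For odd $\ell\geq7$ the best upper bound of which we are aware comes from the non-induced problem, where Liu and Wu \cite{LW}, following Heath, Martin, and Wells \cite{HMW}, showed that $f(n,C_{2k+1})=(2k+o(1))(n/k)^k$. This leaves a gap of a factor $2k$. Wang, Gy\H{o}ri, and He \cite{WGH} proved that for large $n$ the balanced blow-up is optimal among planar graphs with no shorter odd cycle, and conjectured that this hypothesis can be dropped.

We solve the problem for every remaining length. In the even case the conjecture is true. (The case $k=3$ below is the theorem of \cite{Sav6}.)

\begin{theorem}\label{even}
Let $k\geq3$ and let $n$ be large. Then $f_I(n,C_{2k})=x_1\cdots x_k$, where $x_1,\dots,x_k$ are integers which sum to $n-k$ and differ by at most one. The extremal graphs are exactly those obtained from a balanced blow-up by adding a linear forest inside each blown-up set.
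\end{theorem}

In the odd case one gains by using two special vertices, each of which lies in about twice as many induced cycles as a typical vertex.

\begin{definition}\label{def}
Let $k\geq3$. A \emph{capped blow-up} of $C_{2k+1}$ is a graph whose vertex set consists of $u_0,\dots,u_k,z,z'$ and disjoint linearly ordered sets $A_1,\dots,A_k$, such that:
\begin{enumerate}
\item the numbers $|A_1|+2,|A_k|+2,|A_2|,\dots,|A_{k-1}|$ differ by at most one, and neither of the first two is smaller than any of $|A_2|,\dots,|A_{k-1}|$;
\item $u_0u_k$ is an edge, and every vertex of $A_i$ is adjacent to $u_{i-1}$ and $u_i$;
\item $z$ and $z'$ are adjacent to $u_0$ and $u_k$; moreover $z$ is adjacent to the first vertices of $A_1$ and $A_k$, and $z'$ is adjacent to their last vertices;
\item every other edge joins consecutive vertices of some $A_i$.
\end{enumerate}
\end{definition}

Such a graph is planar: draw the blown-up cycle in the natural way, and put $z$ inside it and $z'$ outside it.

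\begin{theorem}\label{odd}
Let $k\geq3$ and let $n$ be large. Then
\[f_I(n,C_{2k+1})=(x_1x_2-8)\,x_3\cdots x_k,\]
where $x_1\geq\dots\geq x_k\geq x_1-1$ are integers with sum $n-k+1$. The extremal graphs are exactly the $n$-vertex capped blow-ups of $C_{2k+1}$.
\end{theorem}

For example, $f_I(3x+2,C_7)=x^3-8x$ for large $x$. In general the maximum exceeds the count in the balanced blow-up by $(2+o(1))(n/k)^{k-1}$, so the conjectures of \cite{Sav45} and \cite{WGH} fail for every odd $\ell\geq7$. Our proof does not give a useful bound on how large $n$ must be.

Savery \cite{Sav45} also asked about other surfaces. We give an asymptotic answer for all $\ell\geq6$; for even $\ell$ it also follows from \cite{CM,Lv}. The exact answer remains open.

\begin{theorem}\label{surface}
Fix $\ell\geq6$ and a surface $\Sigma$, and let $k=\lfloor\ell/2\rfloor$. The maximum number of induced $\ell$-cycles in an $n$-vertex graph embeddable in $\Sigma$ is $(1+o(1))(n/k)^k$.
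\end{theorem}

\subsection{Notation and organisation of the paper}

Throughout, $\ell\geq6$ is fixed, $k=\lfloor\ell/2\rfloor$, and $q=n/k$. A \emph{hole} is an induced cycle of length exactly $\ell$, and $h(G)$ is the number of holes in $G$. A \emph{$j$-path} has $j$ edges, a \emph{linear forest} is a disjoint union of paths, and a vertex set is \emph{connected} if it induces a connected graph. Asymptotic notation refers to a sequence of graphs with $n\to\infty$, and implicit constants depend only on $\ell$ and the surface. It is enough to prove our conclusions for a subsequence of any given sequence, so we pass to subsequences freely.

In Section \ref{prelim} we state two key lemmas and use them to prove Theorem \ref{surface} and to find the approximate structure of extremal graphs. Theorems \ref{even} and \ref{odd} are proved in Sections \ref{evensec} and \ref{oddsec}, and the key lemmas in Sections \ref{redsec} and \ref{ineqsec}.

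The first key lemma is a version for induced cycles of the reductions in \cite{CM,HMW}. The second is the main new ingredient, and it extends the weighted inequality of \cite{Lv}. Its proof generates a cycle at random one step at a time, an idea from \cite{PG}, and averages over the starting point, as do Kr\'al', Norin, and Volec \cite{KNV}. The use of a lower bound on the number of holes through each vertex follows \cite{Ghosh,Sav45}.

\section{Preliminaries}\label{prelim}

\subsection{Two consequences of planarity}

\begin{lemma}\label{order}
Let $\{u\}$, $X$, $K$, $M$ be disjoint vertex sets in a planar graph $G$, with $K$ and $M$ connected. Suppose that every vertex of $X$ is adjacent to $u$ and has a neighbour in $K$, and that $M$ sends edges to both $u$ and $K$. Let $G'=G-u-K$.
\begin{enumerate}[label=(\alph*)]
\item A connected set $L\subseteq V(G')$ has at most two neighbours in $X\setminus L$.
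\item There is a linear order on $X$ in which only the first and last vertices can have neighbours in $M$, and in which any path of $G'-M$ meeting $X$ exactly in its two ends joins consecutive vertices. In particular $G[X]$ is a linear forest.
\end{enumerate}
\end{lemma}
\begin{proof}
A failure of (a) gives a $K_{3,3}$ minor. For (b), contract $K$ and $M$ to vertices $v$ and $w$. In a drawing, the paths from $u$ to $v$ through the vertices of $X\cup\{w\}$ appear in a cyclic order. Cut this order at $w$.
\end{proof}

The first assertion of the next lemma is essentially Lemma 1 of \cite{Ghosh}.

\begin{lemma}\label{forest}
Let $u,v$ be vertices of a planar graph $G$, and let $F$ be a graph formed by the middle edges of some induced 3-paths from $u$ to $v$. Suppose that some $u$--$v$ path avoids $V(F)$. Then $F$ is a forest, and any two vertices of $G[V(F)]$ are joined in that graph by $O(1)$ paths of length at most $\ell$.
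\end{lemma}
\begin{proof}
A cycle $x_1y_1x_2y_2\cdots$ in $F$ with $x_i\in N(u)$ gives a subdivision of $K_{3,3}$ with parts $\{u,y_1,y_2\}$ and $\{v,x_1,x_2\}$. Next, contracting the $u$--$v$ path shows that $G[V(F)]$ is outerplanar. So no two of its vertices are joined by three internally disjoint paths of length at least 2. Hence some $2j$ vertices meet the interiors of all paths of length between 2 and $j$ with given ends, and the bound follows by induction on $j$.
\end{proof}

\subsection{Two key lemmas}

A \emph{system} consists of a graph $R$ and a loopless multigraph on the same vertex set. The edges of the multigraph are called \emph{links}. If there are $m$ links, each has weight $k/m$. We write $\mu(S)$ for the weight of a set $S$ of links, and the \emph{weight of a pair} of vertices is the total weight of the links joining them.

If $\ell$ is even, we require $R$ to have no edges, and a \emph{circuit} is a cycle of $k$ links. If $\ell$ is odd, a \emph{circuit} is a path of $k$ links whose ends are adjacent in $R$ and whose vertices span no other edge of $R$; we regard it as a cycle closed by this $R$-edge.

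\begin{lemma}\label{reduction}
For an $n$-vertex graph $G$ embeddable in a fixed surface, there is a system with at most $n+o(n)$ links in which all but $o(n^k)$ of the holes of $G$ are assigned distinct circuits, and which has the following properties.

Its vertices are those of a set $H\subseteq V(G)$, with $R[H]\subseteq G$, together with new vertices, each lying in one link and one edge of $R$. The links within $H$ correspond to 2-paths of $G$ with the same ends and with distinct middle vertices outside $H$. If the circuit of a hole uses such a link, then the hole contains the corresponding 2-path.
\end{lemma}

\begin{lemma}\label{inequality}
A system with $m$ links has at most $(m/k)^k$ circuits. For every $\eta>0$ there is $\delta>0$ such that, if every pair has weight at most $1-\eta$, then there are at most $(1-\delta)(m/k)^k$ circuits.
\end{lemma}

These lemmas give the upper bound in Theorem \ref{surface}, and the balanced blow-up gives the lower bound.

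\subsection{The approximate structure of an extremal graph}\label{approx}

Let $R[v]$ denote the closed neighbourhood of $v$ in $R$. A link \emph{touches} $v$ if it has an end in $R[v]$.

\begin{lemma}\label{structure}
If $G$ is planar and $h(G)\geq(1-o(1))q^k$, then there are vertices $u_1,\dots,u_k$ such that all but $o(n^k)$ holes contain a path of the form $u_1a_2u_2\cdots a_ku_k$.
\end{lemma}
\begin{proof}
Take the system from Lemma \ref{reduction}. By Lemma \ref{inequality}, $m=(1+o(1))n$, there are $(1+o(1))q^k$ circuits, and almost all of them come from holes. Pass to a subsequence on which the $k+1$ largest weights of pairs converge, and call a pair \emph{heavy} if its limit is at least 1. There is a heavy pair by Lemma \ref{inequality}, and all other pairs have weight at most $1-\eta$ for some constant $\eta>0$. It suffices to find a path of $k-1$ heavy pairs used by almost all circuits.

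Suppose that a heavy pair has weight $w$ and is used by $N$ circuits. Deleting a proportion $t$ of its links and applying Lemma \ref{inequality} gives $(1-o(1))q^k-tN\leq(1-tw/k)^kq^k$. Letting $t\to0$ slowly, we find $N\geq(w-o(1))q^k$. So $w=1+o(1)$, almost all circuits use the pair, and each of its links lies in $(1-o(1))q^{k-1}$ circuits.

Fix such a link $e_1$ and one of its ends, and list the links of any circuit through $e_1$ as $e_1,\dots,e_k$, going round in the direction of that end. Given $j\geq2$, generate a circuit by choosing $e_2,\dots,e_{j-1}$, then $e_k,\dots,e_{j+1}$, and finally $e_j$. Each $e_i$ is chosen uniformly from the set $E_i$ of links which occur in that position in some circuit consistent with the earlier choices.

A link of $E_i$ touches the end of the known path that is being extended, and touches no inner vertex of that path. So the sets $E_i$ are disjoint. They avoid the heavy pair, so $\sum_i|E_i|\leq(k-1+o(1))q$. By the AM--GM inequality every circuit through $e_1$ is generated with probability at least $(1-o(1))q^{1-k}$, and this improves by a constant factor if $\mu(E_j)\leq1-\eta$. Hence $\mu(E_j)>1-\eta$ for almost all circuits. If $e_j$ does not meet the $R$-edge, then $E_j$ consists of the links parallel to $e_j$. Thus, in almost all circuits, every link not meeting the $R$-edge belongs to a heavy pair.

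We are now done unless $\ell$ is odd and the heavy pairs form a path $Q$ of length $k-2$, from $x$ to $y$ say, such that almost all circuits consist of $Q$, links $xa$ and $yb$, and the $R$-edge $ab$. The sets of links $xa$ and $yb$ which occur are disjoint and have total weight at most $2+o(1)$. So each has weight $1+o(1)$, and almost every choice of one link from each gives a circuit. As these links are not in heavy pairs, we can find $a\neq a'$ and $b\neq b'$ such that all four combinations occur. These four vertices lie in $H$, having degree at least 2 in $R$. Then $G$ contains a subdivision of $K_{3,3}$ with parts $\{a,a',y\}$ and $\{b,b',x\}$, a contradiction.
\end{proof}

From now until the end of Section \ref{oddsec}, $G$ is a planar graph with $h(G)=f_I(n,C_\ell)$. We call the holes in Lemma \ref{structure} \emph{main}, and the vertices of the independent set $U=\{u_1,\dots,u_k\}$ \emph{hubs}. For $2\leq i\leq k$ let $A_i$ be the set of vertices whose neighbours in $U$ are exactly $u_{i-1}$ and $u_i$.

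If $\ell$ is even, put $u_0=u_k$ and define $A_1$ in the same way. If $\ell$ is odd, let $F$ be formed by the edges $xy$ such that $u_1xyu_k$ is an induced path and $x,y$ have no neighbours among $u_2,\dots,u_{k-1}$. It is a forest by Lemma \ref{forest}, with parts $X\subseteq N(u_1)$ and $Y\subseteq N(u_k)$. The sets $A_i$, and $X$ and $Y$ if present, are the \emph{classes}. Let $Z$ be the set of vertices in neither $U$ nor a class.

There are at most $\prod_i|A_i|$ main holes if $\ell$ is even, and at most $e(F)\prod_i|A_i|$ if $\ell$ is odd. Therefore each $|A_i|$, and $e(F)$, is $(1+o(1))q$, and $|Z|=o(n)$.

Lemma \ref{order} applies to $A_i$ with $u=u_{i-1}$ and $K=\{u_i\}$, to $X$ with $u=u_1$ and $K=Y\cup\{u_k\}$, and symmetrically to $Y$. In each case $M$ can be the set of all remaining vertices outside $Z$. It follows that each vertex of $Z$ has $O(1)$ neighbours outside $Z$, and that there are $O(1)$ \emph{cross edges}, meaning edges from some $A_i$ to a different class.

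Call $a\in A_i$ \emph{plain} if every hole through $a$ contains the path $u_{i-1}au_i$. A hole through $a$ which contains either of these hubs must contain this path. So a non-plain vertex is within distance $\ell$, in the linear forest $G[A_i]$, of a vertex with a neighbour outside $A_i\cup\{u_{i-1},u_i\}$. By Lemma \ref{order}(a), the number of non-plain vertices of $A_i$ is therefore at most a constant times the number of components of $G-A_i-\{u_{i-1},u_i\}$, which is $o(n)$. A hole contains at most one plain vertex from each class.

\begin{lemma}\label{mindeg}
Every vertex of $G$ lies in at least $(1-o(1))q^{k-1}$ holes.
\end{lemma}
\begin{proof}
By averaging, some plain $a\in A_2$ lies in $(1-o(1))q^{k-1}$ holes. Delete all edges at $a$ other than $au_1$ and $au_2$, which destroys no hole, and then add a twin of $a$. This shows that $f_I(n+1,C_\ell)-f_I(n,C_\ell)\geq(1-o(1))q^{k-1}$. Finally, each vertex of $G$ lies in at least $f_I(n,C_\ell)-f_I(n-1,C_\ell)$ holes.
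\end{proof}

\section{Proof of Theorem \ref{even}}\label{evensec}

Let $\ell=2k$, and suppose first that $Z\neq\emptyset$. Some $v\in Z$ has at most five neighbours in $Z$, and so has bounded degree. A hole through $v$ is determined by an edge at $v$ and $k-1$ disjoint edges covering its other vertices. Only $o(n)$ edges of $G$ have no plain end, so all but $o(n^{k-1})$ of these holes contain $k-1$ plain vertices. Such a hole would contain all the hubs, with $v$ as its one remaining vertex, and this would put $v$ in a class. So $v$ is in $o(n^{k-1})$ holes, contrary to Lemma \ref{mindeg}. Hence $Z=\emptyset$.

Now $G-U$ has bounded degree. Call a vertex of a hole \emph{free} if it lies between two hubs on the hole. Every other vertex of the hole outside $U$ is within distance $\ell$ in $G-U$ of a cross edge, because each $G[A_i]$ is acyclic. So there are $O(n^j)$ holes with $j$ free vertices.

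A hole containing all the hubs is main. A hole which misses $u_i$ has at most $k-2$ free vertices. If it had exactly $k-2$, then the rest of it would be a 4-path from $u_{i-1}$ to $u_{i+1}$ whose middle vertex is adjacent to no hub other than $u_i$, and there is no such vertex. Hence there are $O(n^{k-3})$ non-main holes, and there are none if $G$ has no cross edge.

A cross edge would reduce the number of main holes to at most $\prod_i|A_i|-(1-o(1))q^{k-2}$, so that $G$ would have fewer holes than the balanced blow-up. Thus there are no cross edges and $h(G)=\prod_i|A_i|$, which forces the class sizes to differ by at most one. Conversely, every graph described in the theorem is planar and has this many holes. \qed

\section{Proof of Theorem \ref{odd}}\label{oddsec}

Let $\ell=2k+1$, and let $g(n)$ be the maximum of $(x_1x_2-8)x_3\cdots x_k$ over positive integers with sum $n-k+1$. At a maximum every $x_i$ is $(1+o(1))q$. If two of them differ by at least 2, then moving them one step closer multiplies $\prod_ix_i$ by $1+\Omega(n^{-2})$ and changes $1-8/(x_1x_2)$ by only $O(n^{-3})$. So the maximisers are the tuples whose entries differ by at most one and in which $x_1,x_2$ are two largest entries.

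In a capped blow-up with $|A_1|=\alpha$ and $|A_k|=\beta$, consider the induced 5-paths from $u_1$ to $u_{k-1}$. There are $\alpha\beta$ with middle edge $u_0u_k$, there are $2(\beta-1)$ with middle edge $zu_k$ or $z'u_k$, and there are $2(\alpha-1)$ with middle edge $u_0z$ or $u_0z'$. The total is $(\alpha+2)(\beta+2)-8$, and each extends to $|A_2|\cdots|A_{k-1}|$ holes. Hence every capped blow-up has at least $g(n)$ holes, and
\begin{equation}\label{lower}
h(G)\geq g(n)=q^k-(k-1)q^{k-1}+O(n^{k-2}).
\end{equation}
We show in three steps that $G$ is a capped blow-up with exactly $g(n)$ holes.

\subsection{Finding the vertex $u_0$}

\begin{lemma}\label{star}
The forest $F$ has a vertex of degree $(1-o(1))q$.
\end{lemma}
\begin{proof}
Suppose that all degrees in $F$ are at most $tq$, where $1/2\leq t<1$ is a constant. We single out two kinds of non-main hole. In each we include the mirror image, obtained by reversing the order of the hubs and exchanging $X$ and $Y$. Here $x,x'\in X$, $y,y'\in Y$, and $a_i\in A_i$.
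\begin{itemize}
\item Holes $u_1xyww'u_{k-1}a_{k-1}\cdots u_2a_2$ with $w\neq u_k$. We call $yww'u_{k-1}$ a \emph{$y$-path}.
\item If $k=3$, holes $u_1xyww'y'x'$. We call $yww'y'$ a \emph{$yy'$-path}.
\end{itemize}

\begin{claim}\label{kinds}
All but $o((|Z|+1)n^{k-1})$ of the non-main holes are of these two kinds.
\end{claim}
\begin{proof}
A non-main hole which avoids $Z$ and uses no cross edge lies in $X\cup Y\cup\{u_1,u_k\}$. It cannot contain both $u_1$ and $u_k$, since it would then have at most six vertices. By Lemma \ref{forest}, $O(n)$ such holes contain neither and $O(n^2)$ contain exactly one. If $k=3$, the latter are of the second kind.

Order $Z$ so that each vertex has at most five later neighbours in $Z$. Every remaining hole contains one of a fixed family of $O(|Z|+1)$ 2-paths, centred at its first vertex in $Z$ or else at an end in some $A_i$ of a cross edge. Fix one of these 2-paths. Cover the other $2k-2$ vertices of a hole through it by $k-1$ edges. As $O(|Z|)$ edges meet $Z$, only $o(n^{k-1})$ of these holes have a further vertex in $Z$, and we discard them.

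Any two vertices of $G-U-Z$ are joined in that graph by $O(1)$ paths of length at most $\ell$, by Lemma \ref{forest} and the bound on cross edges. So each of our holes is determined, up to $O(1)$ choices, by its hubs and their neighbours on the hole. There are $O(1)$ choices for such a neighbour unless it lies on one of the following subpaths of the hole:
\begin{enumerate}[label=(\roman*)]
\item $u_{i-1}a_iu_i$;
\item $u_1xyu_k$;
\item $u_1xy$, where $u_k$ is not on the hole, or the mirror image of this.
\end{enumerate}
Indeed, otherwise it belongs to the fixed 2-path, or is followed by a vertex of $Z$ or by a cross edge. Each subpath listed has $O(n)$ choices, so we may restrict to holes with at least $k-1$ of them.

If such a hole contains both $u_1$ and $u_k$, then (ii) occurs at most once and the hole is main. If it contains neither, there are at most $k-3$ subpaths. So suppose that it contains $u_1$ but not $u_k$. If (iii) occurs once, then (i) occurs for all $2\leq i\leq k-1$, and the hole is of the first kind. If (iii) occurs twice, then the hole contains a path $yxu_1x'y'$, and (i) occurs for all $3\leq i\leq k-1$. For $k=3$ it is of the second kind. For $k\geq4$ only three edges remain to join $\{y,y'\}$ to $\{u_2,u_{k-1}\}$ by two paths, each of length at least 2, which is impossible.
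\end{proof}

Fix a small $\varepsilon>0$. For $v\in V(F)$ put $t_v=d_F(v)/q$, and call $v$ \emph{big} if $t_v\geq\varepsilon$. As $F$ is a forest, the sum of $t_v$ over big $v$ is at most $1+o(1)$.

Since holes are induced, a $y$-path has $w\in Y\cup Z$ and $w'\in A_k\cup Z$, and a $yy'$-path has $w,w'\notin X\cup U$. A vertex outside $X\cup U$ has at most two neighbours in $Y$. Hence there are $O(|Z|+1)$ of these paths in all, apart from $yy'$-paths inside $Y$, of which each vertex is an end of at most two. So the holes of the two kinds in which $y$ or $y'$ is not big number $O(\varepsilon(|Z|+1)q^{k-1})$.

For big $v,v'$ let $p_v$ and $p_{vv'}$ count the $v$-paths and $vv'$-paths, and let $Z_v$ and $Z_{vv'}$ be the sets of vertices of $Z$ on them. The remaining holes of the two kinds number at most $(1+o(1))Sq^{k-1}$, where
\[S=\sum_vt_vp_v+\sum_{\{v,v'\}}t_vt_{v'}p_{vv'}.\]

\begin{claim}\label{gain}
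$S\leq(t+o(1))|Z|+1+t+o(1)$.
\end{claim}
\begin{proof}
We use the following observation.

\smallskip
$(*)$ For distinct big $v,v'$, no connected set $L$ of at most four vertices outside $U\cup\{v,v'\}$ is adjacent to $v$, to $v'$, and to one of $u_2,\dots,u_{k-1}$.
\smallskip

To see this, take a path $u_1a_2u_2\cdots a_ku_k$ avoiding $L$, with interior $P$. Each of $v,v'$ is adjacent to one of $u_1,u_k$ and has many common neighbours with the other. So $\{v,v',P\}$ and $\{u_1,u_k,L\}$ give a $K_{3,3}$ minor.

By $(*)$, the inner vertices of a $yy'$-path with big ends lie in $Y\cup Z$. Also $Z_{yy'}$ is disjoint from every $Z_v$: otherwise take $L$ to consist of the inner vertices of the $yy'$-path and the neighbour of $u_2$ on the $v$-path. Next, the sets $Z_v$ are pairwise disjoint. For suppose that a $v$-path and a $v'$-path share a vertex of $Z$, and let $L$ consist of their inner vertices. Then $(*)$ applies unless, say, $v\in Y$ and $v'$ is the second vertex of the $v$-path. But then $v'\in Y$, and the shared vertex is adjacent to both $v'$ and $u_{k-1}$, so it is on no $v'$-path.

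Let $y\in Y$ be big. By Lemma \ref{forest}, the middle edges of the $y$-paths form a forest together with the star from $u_k$ to $A_k\setminus N(y)$. So $p_y\leq|Z_y|+\epsilon_y$, where $\epsilon_y\leq2$ is the number of vertices of $Y\setminus\{y\}$ on $y$-paths. If $\epsilon_y=2$, apply Lemma \ref{order}(b) to $Y$, adding $Z\cap N(u_{k-1})$ to $M$. The two vertices are first and last in the order, and both are adjacent to $y$. So $|Y|=3$ and $y$ is the middle vertex. In that case no vertex of $X$ is big, and no other big vertex $v$ has $\epsilon_v=2$.

Now consider the $yy'$-paths, for big $y,y'$. At most one vertex of $Y$ occurs as $w$, since two would give a cycle through three vertices of $Y$, contrary to Lemma \ref{order}(b). The same holds for $w'$. By Lemma \ref{forest}, applied with the path $yu_3y'$, we get $p_{yy'}\leq|Z_{yy'}|+1$, and $p_{yy'}\leq|Z_{yy'}|$ if $|Y|=3$. The mirror statements hold for $X$.

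Since $t_v\leq t$ and $\sum_{\{v,v'\}}t_vt_{v'}\leq1/2+o(1)$, each vertex of $Z$ contributes at most $t+o(1)$ to these bounds on $S$. The other terms contribute at most $1+t+o(1)$ if some $\epsilon_v=2$, and at most $3/2+o(1)$ otherwise.
\end{proof}

As $e(F)+\sum_i|A_i|\leq n-k-1-|Z|$, there are at most $q^k-(1-o(1))(k+1+|Z|)q^{k-1}$ main holes. With the two claims this gives
\[h(G)\leq q^k-(k-1)q^{k-1}-\bigl(1-t-O(\varepsilon)-o(1)\bigr)(|Z|+1)q^{k-1},\]
which contradicts \eqref{lower} when $\varepsilon$ is small.
\end{proof}

\subsection{Finding the vertices $z$ and $z'$}

By symmetry we may assume that the vertex in Lemma \ref{star} lies in $Y$. Call it $u_0$ and add it to $U$, which now spans just the edge $u_0u_k$. Redefine $A_i$, for $1\leq i\leq k$, as the set of vertices whose neighbours in $U$ are exactly $u_{i-1}$ and $u_i$. Each $A_i$ has size $(1+o(1))q$, and our remarks on plain vertices still apply. In particular only $o(n)$ edges now have no plain end.

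Rename $F,X,Y$ as $F_1,X_1,Y_1$, so that $A_1\subseteq X_1$ and $u_0\in Y_1$. Define $F_k,X_k,Y_k$ symmetrically, using induced paths $u_{k-1}xyu_0$ in which $x,y$ have no neighbours among $u_1,\dots,u_{k-2}$. The sets $X_1,X_k,Y_1,Y_k,A_2,\dots,A_{k-1}$ are disjoint, except that $W=Y_1\cap Y_k$ may be non-empty. Lemma \ref{order} applies to each of them as before.

A hole is \emph{standard} if it consists of a path $u_1a_2u_2\cdots a_{k-1}u_{k-1}$, with $a_i\in A_i$, and a path $u_1xyy'x'u_{k-1}$, with $xy\in E(F_1)$ and $x'y'\in E(F_k)$. A hole with $k-1$ plain vertices is standard. Covering the rest of a hole by $k-1$ edges, we deduce:
\begin{equation}\label{twopath}
\text{every 2-path lies in $o(n^{k-1})$ non-standard holes.}
\end{equation}
If some vertices lay outside $U$ and the sets just listed, then one of them would have bounded degree and would be in no standard hole. This contradicts \eqref{twopath} and Lemma \ref{mindeg}. So $V(G)$ is the union of the \emph{blocks}
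\[B_1=V(F_1)\cup\{u_1,u_k\},\quad B_k=V(F_k)\cup\{u_0,u_{k-1}\},\quad B_i=A_i\cup\{u_{i-1},u_i\}\ \ (1<i<k).\]
From now on a \emph{cross edge} is an edge lying in no block. No cross edge meets $U$. The complement of each block is connected, so by Lemma \ref{order} there are $O(1)$ cross edges. The complements of $A_1\cup\{u_0,u_1\}$ and $A_k\cup\{u_{k-1},u_k\}$ are also connected.

Fix a drawing of $G$ and consider any cycle $\Gamma=u_0a_1u_1\cdots a_ku_k$ with $a_i\in A_i$. Each vertex of $W$ forms a triangle with $u_0u_k$. If two of them were on the same side of $\Gamma$, the triangle of one would separate the other from $u_1$, although it has a common neighbour with $u_1$ in $X_1$. So $|W|\leq2$. If $W=\{z,z'\}$, then every such $\Gamma$ separates $z$ from $z'$, and therefore
\begin{equation}\label{far}
\text{every $z$--$z'$ path avoiding $U$ has length greater than $\ell$.}
\end{equation}
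In this case $z$ and $z'$ both have neighbours outside $B_1$ and are adjacent to $u_0$. So Lemma \ref{order}(b) gives $Y_1=\{z,u_0,z'\}$, and similarly $Y_k=\{z,u_k,z'\}$.

\begin{claim}\label{blocks}
A non-standard hole with no cross edge lies in $B_1$ or in $B_k$.
\end{claim}
\begin{proof}
If a hole with no cross edge has a vertex outside $B_1\cup B_k$, then it passes through $B_2,\dots,B_{k-1}$ in turn and is standard. Suppose that it lies in $B_1\cup B_k$ but in neither block. Then it contains a path through $B_1\setminus B_k$ and a path through $B_k\setminus B_1$, each joining non-adjacent vertices of $B_1\cap B_k=W\cup\{u_0,u_k\}$. So $W=\{z,z'\}$ and both paths join $z$ to $z'$. By \eqref{far} they contain $u_1$ and $u_{k-1}$ respectively, so both have length 4. But $\ell$ is odd.
\end{proof}

There are $o(n^2)$ holes in $B_1$. Indeed, none contains both $u_1$ and $u_k$, and by Lemma \ref{forest} there are $O(n)$ containing neither. Any other is determined up to $O(1)$ choices by the two neighbours of $u_1$ or $u_k$ on it, and these are not both plain. The same holds for $B_k$.

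Next, every cross edge has an end of bounded degree. Otherwise it joins a vertex outside $B_k$ of large degree in $F_1$ to a vertex outside $B_1$ of large degree in $F_k$. These lie on disjoint 3-paths, from $u_1$ to $u_k$ and from $u_0$ to $u_{k-1}$, whose inner vertices avoid $W$ and some cycle $\Gamma$. The ends of these paths alternate on $\Gamma$, so the paths are on opposite sides of it, a contradiction. By \eqref{twopath}, then, $o(n^{k-1})$ non-standard holes use a cross edge. We conclude that
\[h(G)\leq e(F_1)e(F_k)|A_2|\cdots|A_{k-1}|+o(n^{k-1}).\]
The $k$ factors have sum at most $n-(k-1)+|W|-2$, with equality only if $F_1$ and $F_k$ are trees. Comparison with \eqref{lower} shows that $W=\{z,z'\}$ and that both forests are trees.

By \eqref{far}, no vertex of $X_1$ is adjacent to both $z$ and $z'$. So $z$ and $z'$ each have exactly one neighbour in $A_1$, say $p$ and $p'$, and each vertex of $X_1\setminus A_1$ has exactly one neighbour in $W$. By Lemma \ref{order}, $p$ and $p'$ are the first and last vertices of $A_1$, and no other vertex of $A_1$ has a neighbour outside $A_1\cup\{u_0,u_1\}$. The mirror statements hold for $X_k$.

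\subsection{The exact count}

Let $r_1=|X_1\setminus A_1|$, $r_k=|X_k\setminus A_k|$, and $r=r_1+r_k=o(n)$. Ignoring cross edges, the number of choices for the path $u_1xyy'x'u_{k-1}$ in a standard hole is
\begin{multline*}
|A_1||A_k|+(r_1+2)(|A_k|-1)+(r_k+2)(|A_1|-1)\\
=(|X_1|+2)(|X_k|+2)-8-3r-r_1r_k.
\end{multline*}
Since $(|X_1|+2)+(|X_k|+2)+|A_2|+\dots+|A_{k-1}|=n-k+1$, there are at most $g(n)-(3-o(1))rq^{k-2}$ standard holes.

\begin{claim}\label{nonstandard}
There are at most $(2r+o(r+1))q^{k-2}$ non-standard holes.
\end{claim}
\begin{proof}
The graph $G-(U\cup W)$ has bounded degree, and only $O(r+1)$ of its vertices are not plain. Deleting $U\cup W$ from a hole leaves at most $k$ paths, each determined up to $O(1)$ choices by any one of its vertices.

First consider non-standard holes with at most $k-3$ plain vertices. If such a hole uses a cross edge, then one of its paths has $O(1)$ choices. If not, then by Claim \ref{blocks} it lies in $B_1$, say. An induced cycle in $B_1$ through $u_1$ has at most two vertices in $X_1$ and three in $W\cup\{u_0,u_k\}$. So the hole avoids $u_1$, has no plain vertex, and leaves at most two paths. In total there are $O(n^{k-3}(r+1)^2)=o((r+1)q^{k-2})$ of these holes.

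Now let $C$ be a non-standard hole with exactly $k-2$ plain vertices. Suppose that it contains all of $u_1,\dots,u_{k-1}$. Then it contains a path $u_1a_2\cdots a_{k-1}u_{k-1}$ with $a_i\in A_i$. For $k\geq4$ this is because $u_2,\dots,u_{k-2}$ have neighbours only in $A_2,\dots,A_{k-1}$. For $k=3$ it is because a $u_1$--$u_2$ path of $C$ through a plain vertex of $A_1$ or $A_3$ has length at least 5. The rest of $C$ is a 5-path whose middle vertices lie in $W\cup\{u_0,u_k\}$, so $C$ is standard, a contradiction.

Hence $C$ misses some $u_i$ with $1\leq i\leq k-1$, and has a plain vertex in every $A_j$ other than $A_i$ and $A_{i+1}$. If $1<i<k-1$, the rest of $C$ is a 4-path from $u_{i-1}$ to $u_{i+1}$ whose middle vertex has no neighbour in $U\setminus\{u_i\}$, and there is no such vertex. So by symmetry let $i=1$. The rest of $C$ is then a path $u_kwvv'au_2$ with $w\in Y_1$, $v,v'\in X_1$, and $a\in A_2\cup X_k$. It is enough to show that there are at most $2r_1$ such paths.

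If $v'\in A_1$, then $w\neq u_0$, say $w=z$. Since $v'$ is adjacent to $a$ but not to $z$, we have $v'=p'$, and the path $zvv'z'$ contradicts \eqref{far}. So $v'\in X_1\setminus A_1$, say with $v'$ adjacent to $z$. Then $w\neq z$, and $w\neq z'$ by \eqref{far}. Thus $w=u_0$ and $v\in\{p,p'\}$, and \eqref{far} gives $v=p$. Finally there are at most two choices for $a$, since three would form a $K_{3,3}$ minor with $v'$, $u_2$, and the connected set $\{u_0,u_1\}\cup A_1\cup Y_k$.
\end{proof}

We now have $g(n)\leq h(G)\leq g(n)-(r-o(r+1))q^{k-2}$, so $r=0$. A cross edge would now destroy at least $(1-o(1))q^{k-2}$ of the standard holes counted above, so there are no cross edges.

It follows that all holes are standard. Indeed, a hole in $B_1$ avoids $u_1$, as we have seen, and so it avoids $u_0$, which is adjacent to all the other vertices of $B_1$. It would therefore contain a $z$--$z'$ path through $A_1$, contrary to \eqref{far}. Hence
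\[h(G)=\bigl((|A_1|+2)(|A_k|+2)-8\bigr)|A_2|\cdots|A_{k-1}|\leq g(n).\]
Equality holds by \eqref{lower}, so the sizes are as in Definition \ref{def}, and Lemma \ref{order}(b) supplies the orders. Thus $G$ is a capped blow-up and $f_I(n,C_\ell)=g(n)$. \qed

\section{Proof of Lemma \ref{reduction}}\label{redsec}

By Euler's formula, the minors of $G$ have bounded average degree, and a bipartite minor with $j$ vertices has at most $2j+O(1)$ edges. In particular $G$ has an orientation with bounded out-degrees.

For any set $S$ of vertices, $O(n^{k-1}\sum_{v\in S}d(v))$ holes meet $S$. For even $\ell$, cover a hole through $v\in S$ by $k$ disjoint edges. For odd $\ell$, first set aside the head of an edge of the hole not containing $v$, and cover the rest; there are then $O(1)$ choices for the vertex set aside. So we may delete any set of vertices with degree sum $o(n)$.

Let $D=\ell^2$. By the pigeonhole principle there is $\Delta=n^{o(1)}$, tending to infinity, such that the vertices with degree in $[\Delta,\Delta^D)$ have degree sum $o(n)$. Delete them. Call a vertex \emph{low} if its degree in $G$ is less than $\Delta$, and let $H$ be the set of \emph{high} vertices, those of degree at least $\Delta^D$. Then $|H|=O(n/\Delta^D)$.

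A low vertex \emph{sees} a high vertex if it, or one of its low neighbours, is adjacent to that vertex. Call it \emph{bad} if it sees at least three. Take a maximal family of bad vertices whose closed neighbourhoods among the low vertices are disjoint. Contracting these neighbourhoods gives a bipartite minor, which shows that the family has size $O(|H|+1)$. So the bad vertices have degree sum $O(\Delta^3(|H|+1))=o(n)$, and we delete them too.

Only $o(n^k)$ holes are entirely low or entirely high. Split any other hole into maximal runs of low and of high vertices. A low run, together with the two high vertices next to it, can be chosen in $O(n\Delta^\ell)$ ways. The inner vertices of a high run with $j$ vertices can be chosen in $O(|H|^{\lceil j/2\rceil-1})$ ways, by covering them with edges of $G[H]$ and at most one single vertex. So such a run and the preceding low run contribute $\lceil j/2\rceil$ factors and at least $j+1$ vertices, and there are at most $k$ factors in all. Hence only $o(n^k)$ holes have a high run of three or more vertices, or fewer than $k$ low runs. We discard these. The holes that remain alternate between low and high vertices, except that for odd $\ell$ exactly one edge joins two low or two high vertices.

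Start with $R=G[H]$ if $\ell$ is odd, and with $R$ edgeless on $H$ if $\ell$ is even. For each remaining low vertex with two high neighbours, add a link joining them. For each edge $ss'$ between low vertices which lies on a subpath $xss'y$ of a remaining hole, add a new vertex $v$, the $R$-edge $xv$, and the link $vy$. The remaining holes then correspond to distinct circuits.

It remains to count the links. In a subpath $xss'y$ as above, $s$ and $s'$ each have one high neighbour, and each sees exactly $x$ and $y$. So the graphs $F_{xy}$ formed by these edges $ss'$ are vertex-disjoint for different pairs $\{x,y\}$, and they avoid the low vertices already used. The pairs for which $F_{xy}$ is non-empty form a minor of $G$ on $H$, so there are $O(|H|)$ of them. Adding $x$ and $y$ to $F_{xy}$ gives a bipartite graph with $e(F_{xy})+|V(F_{xy})|$ edges, whence $e(F_{xy})\leq|V(F_{xy})|+O(1)$. Thus there are at most $n+O(|H|)$ links. \qed

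\section{Proof of Lemma \ref{inequality}}\label{ineqsec}

Let $\mathcal F$ be any family of circuits. We describe a random experiment which outputs at most one circuit, and which outputs each member of $\mathcal F$ with probability at least $(k/m)^k$. It picks a link, guesses whether the $R$-edge is next to that link, and then builds the rest of the circuit. The main point is to choose the probabilities for the guess correctly.

\subsection{The experiment}

Let $e=uv$ be a link which lies in a circuit. For $b\in R[u]$, let $K_u(b)$ be the set of links $bw$ with $w\notin R[u]$ which do not touch $v$. We call $w$ the \emph{far end} of such a link. Put $S'_u=K_u(u)$ and $S''_u=\bigcup_{b\neq u}K_u(b)$, and write $s'=\mu(S'_u)$, $s''=\mu(S''_u)$, and $s=s'+s''$. A link of $S'_u$ and a link of $S''_u$ are \emph{related} if their far ends are equal or adjacent in $R$. For $f$ in one of these two sets, let $\nu(f)$ be the weight of the links in the other set that are not related to $f$. Define
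\[\lambda(f)=\begin{cases}s-\nu(f)/2&\text{if }f\in S'_u,\\ s+\nu(f)&\text{if }f\in S''_u,\end{cases}
\qquad P(E)=\sum_{f\in E}\frac{\mu(f)}{\lambda(f)}.\]
Make the same definitions at $v$. The sets at $u$ are disjoint from those at $v$.

\begin{claim}\label{weights}
We have $P(S'_u\cup S''_u)\leq1$. Moreover, if $f\in E\subseteq K=K_u(b)$, then
\begin{equation}\label{restrict}
\frac{P(K)}{P(E)\lambda(f)}\geq\frac1{\lambda(f)-\mu(K\setminus E)}.
\end{equation}
\end{claim}
\begin{proof}
Put $\theta=1/(s(2s'+s''))$. Then $1/\lambda(f)\leq1/s+\theta\nu(f)$ on $S'_u$, and $1/\lambda(f)\leq1/s-\theta\nu(f)$ on $S''_u$. The sum of $\mu(f)\nu(f)$ is the same over the two sets, which proves the first assertion.

On $K$ the function $\lambda$ takes values in an interval $[\lambda_0,\lambda_0+\gamma]$ with $\lambda_0\geq\mu(K)+\gamma$. (Take $\gamma=s''/2$ if $b=u$, and $\gamma=s'$ otherwise.) With $d=\mu(K\setminus E)$, we obtain
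\begin{equation}\label{ratio}
\frac{P(K)}{P(E)}\geq1+\frac d{\mu(E)}\cdot\frac{\lambda_0}{\lambda_0+\gamma}\geq1+\frac d{\mu(E)+\gamma}\geq1+\frac d{\lambda(f)-d},
\end{equation}
which gives \eqref{restrict}.
\end{proof}

Choose a \emph{start} $e=uv$ uniformly from all $m$ links, stopping if it lies in no circuit. Put $\alpha=P(S'_u)$ and $\beta=P(S'_v)$, and choose a \emph{type} as follows.
\begin{itemize}
\item Type 0, meaning that no $R$-edge of the circuit meets $e$, has probability $\alpha\beta$.
\item Type $(u,b)$, meaning that the $R$-edge is $ub$, has probability $P(K_u(b))(1+\beta)/2$.
\item Type $(v,b)$ has probability $P(K_v(b))(1+\alpha)/2$.
\end{itemize}
These probabilities sum to at most $\alpha\beta+\frac12(1-\alpha)(1+\beta)+\frac12(1-\beta)(1+\alpha)=1$. In type 0, toss a fair coin to decide which end of $e$ is called $u$. Otherwise name the ends so that the type is $(u,b)$.

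Now choose the other links $e_2,\dots,e_k$ in order, going round from $v$ to $u$. Each $e_i$ is taken from the set $E_i$ of links which occur in that position in some member of $\mathcal F$ consistent with the earlier choices; we stop if this set is empty. We choose $e_k$, and in type 0 also $e_2$, with probability proportional to $1/\lambda$. All other choices are uniform.

Let $y_1=v$, and let $y_i$ be the end of $e_i$ outside $R[y_{i-1}]$. For $2\leq i<k$, the links of $E_i$ touch $y_{i-1}$ but none of $u,y_1,\dots,y_{i-2}$, and in type $(u,b)$ they do not touch $b$. Also $E_2\subseteq S'_v$ and $E_k\subseteq K$, where $K=S'_u$ in type 0 and $K=K_u(b)$ in type $(u,b)$. In particular the sets $E_i$ are disjoint.

Fix $C\in\mathcal F$ and a start on $C$. In type 0, condition also on the coin. We claim that $C$ is produced with probability at least $(k/m)^{k-1}/(\zeta_2\cdots\zeta_k)$, where $\zeta_i=\mu(E_i)$ for $2<i<k$, and
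\[\zeta_k=\lambda(e_k)-\mu(K\setminus E_k),\qquad
\zeta_2=\begin{cases}\lambda(e_2)-\mu(S'_v\setminus E_2)&\text{in type }0,\\ \mu(E_2)+\mu(S''_v)/2&\text{in type }(u,b).\end{cases}\]
This follows from \eqref{restrict}, except for the factor $\zeta_2$ in type $(u,b)$. For that, write $\sigma=\mu(S'_v)$ and $\tau=\mu(S''_v)$. As $\beta\geq\sigma/(\sigma+\tau)$ and $\mu(E_2)\leq\sigma$, we have
\begin{equation}\label{second}
\frac{2\mu(E_2)}{1+\beta}\leq\mu(E_2)+\frac{\sigma\tau}{2\sigma+\tau}=\zeta_2-\frac{\tau^2}{2(2\sigma+\tau)}.
\end{equation}

\subsection{Averaging over the start}

We can write $\zeta_2+\dots+\zeta_k=\sum_fc(f)\mu(f)$, with the following coefficients.
\begin{itemize}
\item On $E_2\cup\dots\cup E_k$ the coefficient is 1.
\item In type 0, a link of $S''_u$ has coefficient 1 if it is related to $e_k$, and $1/2$ otherwise. The same holds for $S''_v$ and $e_2$.
\item In type $(u,b)$, the coefficient is $1/2$ on $S''_v$ and 1 on $S''_u\setminus K_u(b)$. A link of $S'_u$ has coefficient 1 if it is related to $e_k$, and 2 otherwise.
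\item All other links have coefficient 0.
\end{itemize}
Let $c_e(f)$ be the coefficient of $f$ for the start $e\in C$, averaged over the coin in type 0.

\begin{claim}\label{saving}
For every link $f$ we have $\sum_{e\in C}c_e(f)\leq k-1$.
\end{claim}
\begin{proof}
We begin with two observations.

(i) If $f$ touches both ends of $e$, then $c_e(f)=0$.

(ii) Let $e$ have type 0, let $f$ touch its end $u$, and let $g$ be the other link of $C$ at $u$. Then $c_e(f)\leq1/2$, with two possible exceptions: $f$ touches both ends of $g$; or $C$ has an $R$-edge $ab$ with $a\in g$, and $f$ contains $u$ and touches $b$. Indeed, a link of $S''_u$ related to $g$ touches both ends of $g$. A link of $S'_u$ has coefficient 0 in the direction in which $g$ is chosen last, unless it lies in $E_k$, and then one of the exceptions applies.

Suppose that $\ell$ is even. If $f$ misses $C$ or is parallel to a link of $C$, then some $c_e(f)$ is 0. Otherwise (ii) gives $c_e(f)\leq1/2$ for two starts. All coefficients are at most 1, so we are done.

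Now let $\ell$ be odd. Let $C$ have links $g_i=v_{i-1}v_i$, for $1\leq i\leq k$, and $R$-edge $v_0v_k$. Write $c_i=c_{g_i}(f)$. Only $c_1$ and $c_k$ can exceed 1. If $c_1=2$, then $f$ contains $v_0$ and touches neither $v_1$ nor $v_{k-1}$. At the start $g_k$ we have $b=v_0$, and the only links containing $b$ with non-zero coefficient are parallel to $g_1$. So $c_k=0$. By symmetry, we always have $c_1+c_k\leq2$, and all $c_i\leq1$ if $f$ touches $v_1$ or $v_{k-1}$.

So by (i) we are done if $f$ touches both ends of some $g_i$. We are also done if $f$ contains $v_1$ and touches $v_k$, since then $c_1=0$, and likewise in the mirror case. Assume that none of these occurs. Then (ii) gives $c_i\leq1/2$ whenever $1<i<k$ and $f$ touches an end of $g_i$. This finishes the proof if $f$ touches some $v_j$ with $2\leq j\leq k-2$, or touches both $v_1$ and $v_{k-1}$. Up to symmetry, two cases remain.

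Suppose that $v_1$ is the only one of $v_1,\dots,v_{k-1}$ touched by $f$. Then $c_2\leq1/2$. If $v_1\notin f$, then also $c_1\leq1/2$. If $v_1\in f$, then $f$ touches neither $v_0$ nor $v_k$. At the start $g_k$ every link with non-zero coefficient touches one of $v_2,\dots,v_k$, so $c_k=0$.

Finally suppose that $f$ touches none of $v_1,\dots,v_{k-1}$. Then it has coefficient 0 at the start $g_2$ when $g_1$ is chosen last, and at the start $g_{k-1}$ when $g_k$ is chosen last. Each of these saves $1/2$. (For $k=3$ they are the two directions at $g_2$.)
\end{proof}

Since $1/\zeta\geq\exp(1-\zeta)$ and the total weight is $k$, convexity and Claim \ref{saving} show that $C$ is output with probability at least
\[\frac1m\sum_{e\in C}\Bigl(\frac km\Bigr)^{k-1}\exp\Bigl(k-1-\sum_fc_e(f)\mu(f)\Bigr)\geq\Bigl(\frac km\Bigr)^k.\]
Taking $\mathcal F$ to be the family of all circuits proves the first part of the lemma.

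\subsection{Stability}

Suppose that every pair has weight at most $1-\eta$. The last bound improves by a factor $1+\kappa$, with $\kappa=\kappa(\eta)>0$, if for some start and direction we have $\zeta_i\leq1-\eta/2$ for some $i$. It also improves if one of \eqref{restrict} and \eqref{second} loses a factor bounded away from 1. If $\ell$ is even, then always $\zeta_k=\mu(E_k)\leq1-\eta$, and we are done.

Let $\ell$ be odd. Call a circuit \emph{dominant} if, for both of its starts with a type $(u,b)$, more than half of the links of $K_u(b)$ are parallel to $e_k$, counting $e_k$ itself.

First let $\mathcal F$ consist of all circuits, and consider a start at which $C$ fails to be dominant. Then $E_k$ consists of the links parallel to $e_k$. Put $w=\mu(E_k)$, $d=\mu(K\setminus E_k)\geq w$, and $\rho=\zeta_k-w\geq s'$. Either $\zeta_k\leq1-\eta/2$, or $\rho\geq\eta/2$. By the first inequality of \eqref{ratio}, the ratio of the two sides of \eqref{restrict} is at least
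\[\frac{\zeta_k}{\zeta_k+d}\Bigl(1+\frac dw\cdot\frac s{s+s'}\Bigr)=1+\frac dw\cdot\frac{\rho s-ws'}{(\zeta_k+d)(s+s')}\geq1+\frac\rho{8k}.\]
Here we used $w\leq s/2$ and $\zeta_k+d\leq2k$. So the bound improves for every non-dominant circuit.

Now let $\mathcal F$ consist of the dominant circuits. At a start of type $(u,b)$, the far end of $e_k$ is determined by $e$ and $b$. So the links of $E_{k-1}$ are parallel, and $\mu(E_{k-1})\leq1-\eta$. If $k\geq4$, this says that $\zeta_{k-1}\leq1-\eta$. If $k=3$, then either $\zeta_2\leq1-\eta/2$, or $\tau\geq\eta$ and \eqref{second} loses a factor bounded away from 1. So in this experiment the bound improves for every member of $\mathcal F$.

Let $N_1(m/k)^k$ and $N_2(m/k)^k$ be the numbers of dominant and non-dominant circuits. The two experiments give $N_1+(1+\kappa)N_2\leq1$ and $(1+\kappa)N_1\leq1$. Hence $N_1+N_2\leq1-\kappa^2/(1+\kappa)^2$, which completes the proof. \qed

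\end{document}
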